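# Contact singularity of the pair correlation function in the adsorption of large particles with hydrodynamic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sequential adsorption of non-Brownian spheres that interact hydrodynamically with the surface and with the spheres already adsorbed. The correlations in this model have so far been obtained by simulation, with ballistic rolling substituted for the motion near contact. We treat that motion analytically. On a line, at every coverage up to jamming, the contact delta function of the ballistic model is replaced by a divergence $g(1+\epsilon)\propto 1/[\epsilon\ln^3(1/\epsilon)]$, where $\epsilon$ is the gap in diameters. On a plane, the density of pairs with gap below $\epsilon$ scales as $[\ln(1/\epsilon)]^{-4}$ in the dilute limit, but it is at least $[\ln(1/\epsilon)]^{-2/3-o(1)}$ at any nonzero coverage. This enhancement is produced by nearly right triangles of adsorbed spheres.

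---

The structure of a layer of irreversibly adsorbed particles depends on how they were carried to the surface. Random sequential adsorption (RSA) ignores the transport and discards any particle that overlaps an adsorbed one [1]. The ballistic model (BM), meant for heavy particles, lets them fall vertically and roll over the adsorbed spheres until they reach the surface or are trapped [2]. Rolling leaves a finite fraction of the particles in contact, so the pair correlation function $g(r)$ of the BM has a delta function at one diameter. Experiments show a broader peak [3]. Pagonabarraga and Rubí traced the difference to hydrodynamic interactions (HI) by simulating adsorption on a line [4], and later simulations on a plane improved the agreement with the measurements [5]. Both studies switch to BM rules when the particle nearly touches an adsorbed sphere, at a gap of $10^{-4}$ diameters in Ref. [5]. They therefore leave the form of the peak undetermined.

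The closest analytical work concerns one obstacle in an unbounded fluid. Extending an argument of Batchelor and Green [6], Risbud and Drazer [7] obtained the distribution of particles moving past a fixed sphere and showed that the closest approach is exponentially small for small impact parameters. The exponent $\alpha$ used below is theirs. Their solution relies on spherical symmetry, which the wall and the other adsorbed spheres destroy.

In this Letter we determine the contact peak of the adsorbed layer itself, without any closure or expansion in the coverage. On a line we obtain its exact asymptotic form. On a plane we prove that many-particle effects make it more singular than the one-obstacle theory predicts.

We use the additive friction model of Refs. [4,5]. Lengths are measured in diameters, friction in units of the Stokes coefficient, and forces in units of the apparent weight. The adsorbed centres $\mathbf x_j$ lie in the plane $z=0$, so the height $z$ of the incoming centre $\mathbf x$ is also its gap to the wall. Let $r_j=|\mathbf x-\mathbf x_j|=1+\epsilon_j$ and $\mathbf n_j=(\mathbf x-\mathbf x_j)/r_j$. The particle obeys

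$$
R\,\dot{\mathbf x}=-\mathbf e_z,\qquad R=R_w(z)+\sum_j\chi(r_j)(R_j-1),\qquad R_j=X\,\mathbf n_j\mathbf n_j+Y\,(1-\mathbf n_j\mathbf n_j), \tag{1}
$$

where the dot refers to the time $s$ of the fall. In place of the truncations of Refs. [4,5] we take a smooth cutoff $0\le\chi\le1$, equal to 1 for $r\le2$ and to 0 beyond an arbitrary range $\ell$.

We need only the following standard properties of the friction tensors [8,9]. They are smooth at positive gaps, and $R_j,R_w\ge1$. Near contact,

$$
X=\frac1{8\epsilon}+\frac9{40}\ln\frac1\epsilon+O(1),\qquad Y=\kappa\ln\frac1\epsilon+O(1), \tag{2}
$$

and the derivatives of the remainders with respect to $u=\ln(1/\epsilon)$ are $O(u^{-2})$. For a freely rotating sphere, as in Refs. [4,5], $Y=Y^A_{11}-(Y^B_{11})^2/3Y^C_{11}$, so that $\kappa=\frac16-\frac5{48}=\frac1{16}$. If rotation is prevented, $\kappa=\frac16$. We define

$$
\alpha=1/(8\kappa),
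$$

which equals $2$ and $3/4$ in the two cases. The wall tensor is diagonal. With $w=1+\max\{0,\ln(1/z)\}$, its normal element is $1/(2z)+O(w)$ and its parallel elements are $\asymp w$. Here $a\asymp b$ means $cb\le a\le Cb$, and $c,C$ denote positive constants that do not depend on the adsorbed configuration.

Particles are released at height $\ell$ as a Poisson process of unit intensity in position and adsorption time $t$, and each fall is instantaneous on that time scale. A particle whose trajectory tends to the wall sticks at the limit point, and any other is rejected. We also reject particles that drift farther than a large fixed distance. On the line this rule will turn out to be superfluous. Each outcome then depends only on a bounded neighbourhood, so the process is well defined on an infinite substrate [10].

Our results are the following. On a line with coverage $\theta(t)$, for every $0<t\le\infty$, the function $g$ has no delta function at contact and

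$$
\lim_{\epsilon\to0}\ \epsilon\,[\ln(1/\epsilon)]^{1+\alpha}\,\theta^2g(1+\epsilon)=\alpha\,\Gamma(t),\qquad 0<\Gamma(t)<\infty . \tag{3}
$$

On a plane, let $N(\epsilon,t)$ be the number of pairs per unit area with gap below $\epsilon$. For every $t>0$ and all small enough $\epsilon$,

$$
N(\epsilon,t)\ \ge\ c(t)\,[\ln(1/\epsilon)]^{-\alpha/(1+\alpha)}\,[\ln\ln(1/\epsilon)]^{-C}. \tag{4}
$$

To derive them we use logarithmic gaps as variables, as in the gluey particle model of Maury [11]. Let $h(\epsilon)$ be smooth and nonincreasing, equal to $\ln(1/\epsilon)$ for $\epsilon\le\frac14$ and to 0 for $\epsilon\ge\frac12$. Put $u_j=h(\epsilon_j)$, $U=\sum_ju_j$ and $A_j=-h'(\epsilon_j)\,\mathbf n_j\mathbf n_j/8$. Then

$$
R=\sum_jA_j+\frac{\mathbf e_z\mathbf e_z}{2z}+S,\qquad S=\sum_ju_j\left[\kappa(1-\mathbf n_j\mathbf n_j)+\tfrac9{40}\mathbf n_j\mathbf n_j\right]+O(w). \tag{5}
$$

The remainder consists of a wall term that depends only on $z$ and a bounded term. Since $R\ge R_w$, and $R\ge R_j$ whenever $u_j\neq0$,

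$$
R\ge c(U+w),\qquad R\ge cA_j,\qquad |\dot{\mathbf x}|\le \frac{C}{U+w},\qquad |S\dot{\mathbf x}|\le C. \tag{6}
$$

Using $A_j\dot{\mathbf x}=-\mathbf n_j\dot u_j/8$, we can write Eq. (1) as

$$
\sum_j\mathbf n_j\dot u_j=8\left[\left(1+\frac{\dot z}{2z}\right)\mathbf e_z+S\dot{\mathbf x}\right]. \tag{7}
$$

Whenever $z$ is bounded away from zero, we include the term $\mathbf e_z\mathbf e_z/2z$ in $S$.

A first consequence is that the upper part of the fall is regular. Take any point with $z\ge z_0>0$ and $U\le U_0$, and follow its trajectory in reversed time. Then $\dot z=\dot{\mathbf x}\cdot R\dot{\mathbf x}\ge c(1+U)|\dot{\mathbf x}|^2$. By Eq. (7), the quantity $M=\sum_jn_{jz}u_j\asymp U$ satisfies

$$
\dot M\le-8+C(1+U)|\dot{\mathbf x}|\le-4+C'(1+M)\dot z . \tag{8}
$$

The positive quantity $(1+M)e^{-C'z}$ thus decreases at a rate of at least $4e^{-C'\ell}$. The trajectory therefore reaches the release height in a bounded time, with $U$ bounded throughout. On such a path the velocity and its derivatives are bounded and $|\dot z|\ge c$. Hence the map from a transverse section at the chosen point to the release plane has Jacobian $\asymp1$. The constants depend on $z_0$ and $U_0$, but not on the configuration.

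We now study the arrival of one particle on a line with a given configuration. Call the interval between consecutive centres a hole, and consider one with ends at $0$ and $L>2$. Let $x_0$ be the release point of the particle that lands at $x$. The deposition rate per unit length is then $k(x)=|dx_0/dx|$, and we compute it by following trajectories upwards from the wall.

In the layer $z\le\frac12$, only the two spheres bounding the hole can have $u_j\ne0$. We denote their variables by unprimed and primed symbols, and put $m=\min(1,\epsilon,\epsilon')$. Here $n_x\ge\sqrt3/2$ and $-n'_x\ge\sqrt3/2$. The horizontal force balance gives

$$
dx/dz=f\equiv-R_{xz}/R_{xx},
$$

and $f$ is bounded because $R_{xx}\ge c/m$ and $|R_{xz}|\le C/m$. Moreover, $r+r'\ge2\sqrt{1+z^2}$, so the larger gap exceeds $cz^2$ and

$$
\min(u,u')\le Cw. \tag{9}
$$

Define $P=n_xu+n'_xu'$, which equals $u-u'$ at the wall. The $x$ component of Eq. (7) gives

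$$
dP/dz=q_0+q_1f,\qquad |q_i|\le C(U+w),\qquad|\partial_xq_i|\le C/m. \tag{10}
$$

By Eq. (9), $U\le C(|P|+w)$, and so

$$
|d\ln(1+|P|)/dz|\le Cw. \tag{11}
$$

Since $w$ is integrable, $1+|P|$ changes only by a bounded factor across the layer. Every particle entering this layer therefore lands at a positive distance from both spheres, which excludes a delta function at contact.

To control the derivative of the landing map, we use the coordinate $W=P-C_0x$. For a large constant $C_0$ it satisfies $-\partial_xW\asymp1/m$. Suppose that $\epsilon=m\le\frac14$, and cap $\epsilon'$ at 1. With $R^0=A'+S$,

$$
f=-\frac{n_xn_z+8\epsilon R^0_{xz}}{n_x^2+8\epsilon R^0_{xx}},\qquad\text{hence}\qquad m|\partial_xf|\le C\left[\frac{\epsilon}{\epsilon'}+\epsilon(U+w)\right].
$$

Equation (9) implies $U\le Cw+\ln(\epsilon'/\epsilon)$, and therefore $(U+w)\,m|\partial_xf|\le Cw^2$. The same bound holds by symmetry near the other sphere, and trivially when $m>\frac14$. Equation (10) then yields

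$$
\left|\frac{\partial}{\partial W}\frac{dW}{dz}\right|\le Cw^2,\qquad\text{so that}\qquad\left|\frac{\partial x(1/2)}{\partial x(0)}\right|\asymp\frac{m(1/2)}{m(0)}. \tag{12}
$$

These bounds are uniform as $L\to2$.

If $U$ is bounded at $z=\frac12$, Eq. (8) controls the rest of the path. Otherwise the particle is very close to one sphere, say the one at the origin. Write $\mathbf n=(\sin\phi,\cos\phi)$ and $\boldsymbol\tau=(\cos\phi,-\sin\phi)$. Consider the sector $z\ge\frac12$, $\phi\ge-\pi/12$, $u\ge u_0$, with $u_0$ a large constant. All other gaps are bounded below there, and we absorb the corresponding $A_j$ in $S$. The velocity is a positive multiple of $8\epsilon(R_{xz},-R_{xx})$. Resolving this vector along $\mathbf n$ and $\boldsymbol\tau$ gives

$$
\frac{d\phi}{du}=F\equiv\frac{\sin\phi+8\epsilon\,\mathbf e_x\cdot S\mathbf n}{8r\,(S_{\tau\tau}\cos\phi+S_{n\tau}\sin\phi)} .
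$$

By Eq. (5), $S_{\tau\tau}=\kappa u+O(1)$ and $S_{n\tau}=O(1)$, and both remainders have bounded $\phi$ derivatives. Thus

$$
F=\frac{\alpha\tan\phi}{u}+O(u^{-2}),\qquad\partial_\phi F=\frac{\alpha}{u\cos^2\phi}+O(u^{-2}). \tag{13}
$$

Since $F<0$ at $\phi=-\pi/12$, a trajectory followed upwards stays in the sector until $u=u_0$. Along it, Eq. (13) gives

$$
\partial_\phi F=\frac{d}{du}\ln\frac{u^\alpha}{\cos\phi}+E,\qquad |E|\le Cu^{-2}.
$$

The variational equation can now be integrated:

$$
b(u)\equiv\frac{u^\alpha}{\cos\phi}\left|\frac{\partial x_0}{\partial\phi}\right|_u=b(u_0)\exp\left(-\int_{u_0}^uE\,du\right). \tag{14}
$$

Equation (8) shows that $b(u_0)\asymp1$, and hence $b(u)\asymp1$. On a horizontal section $\partial\phi/\partial u=O(\epsilon)$, so

$$
\left|\frac{\partial x_0}{\partial u}\right|_z=\left|\frac{\partial x_0}{\partial\phi}\right|_u|F+O(\epsilon)|=\frac{\alpha\,b\sin\phi}{u^{1+\alpha}}\,[1+O(1/u)]. \tag{15}
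$$

Combining Eq. (15) at $z=\frac12$ with Eqs. (11) and (12), we find for every configuration and every landing point

$$
k(x)\asymp\frac1{m\,(1+|u-u'|)^{1+\alpha}}, \tag{16}
$$

with $m$, $u$ and $u'$ evaluated at the wall. All these trajectories have bounded horizontal displacement, so the drift limit plays no role on the line.

For a fixed configuration, Eqs. (13)–(15) hold down to any fixed height $z>0$, with constants depending on $z$. Let $u\to\infty$ at that height. Trajectories cannot cross, so they converge monotonically to one that remains in the sector forever. This separatrix is unique, because by Eq. (14) neighbouring trajectories separate as $u^\alpha$. By dominated convergence, $b$ tends to its limit $b_*\asymp1$ along the separatrix, whatever the value of $z$. At the same time $P/u$ and $\partial W/\partial u$ tend to $\sqrt{1-z^2}$. By Eqs. (11) and (12), the layer below $z$ changes $1+|P|$ and the separation in $W$ by factors that tend to 1 as $z\to0$. Taking this limit in Eq. (15), we obtain

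$$
k(1+\epsilon)=\frac{\alpha\,b_*\,[1+o(1)]}{\epsilon\,[\ln(1/\epsilon)]^{1+\alpha}}. \tag{17}
$$

We next pass to the adsorption of many particles. Equation (17) is not uniform in holes that barely admit a sphere, so we must show that such holes are rare. Let $H(dL)$ be the mean number per unit length of holes with length in $dL$ that are ever created. Its total mass is at most 2, since each adsorbed sphere creates two holes. By Eq. (16), any hole with $L>2$ is split at a total rate of at least $c$. Its mean lifetime is therefore at most $1/c$, however its surroundings evolve.

A hole of length $L\ge2$ arises from one of length $L'>L+1$, when a sphere lands with gap $L'-L-1$ from the opposite end. Equation (16) then gives, for $L\ge2$,

$$
H(dL)\le C\,dL\int_{L'>L+1}H(dL')\,K(L'-L-1),\qquad K(\epsilon)=\frac{[1+h(\epsilon)]^{-1-\alpha}}{\min(1,\epsilon)}. \tag{18}
$$

The function $K$ is integrable at the origin. We split $CK$ into a bounded part and a part with integral at most $\frac12$. The first contributes a bounded density to the right-hand side. Convolution with the second reduces both the supremum of a density and the mass of a measure by at least one half. Iterating Eq. (18), we conclude that

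$$
H(dL)\le C\,dL\qquad(L\ge2). \tag{19}
$$

Two spheres at a distance $1<r<2$ are neighbours. Such a pair forms when its second member lands, and it is never separated afterwards. Hence

$$
\theta^2g(r)=\int_0^tdt'\left\langle\sum_{L>2}\,[k(r)+k(L-r)]\right\rangle_{t'}, \tag{20}
$$

where the sum runs over the holes present at time $t'$, each with its own rate $k$, and the brackets denote the mean per unit length.

Set $r=1+\epsilon$. For holes with $L-2<\sqrt\epsilon$, the other gap is $\epsilon'=L-2-\epsilon$. By Eqs. (16) and (19) and the bound on lifetimes, these holes contribute at most

$$
C\int_0^{\sqrt\epsilon}\frac{d\epsilon'}{\min(\epsilon,\epsilon')\,[1+|\ln(\epsilon'/\epsilon)|]^{1+\alpha}}\le C\epsilon^{-1/2},
$$

which is negligible in Eq. (3). In all other holes $u'\le u/2+C$, so $\epsilon u^{1+\alpha}k$ is uniformly bounded. The time-integrated density of holes with $L>2$ is at most $2/c$. Dominated convergence and Eq. (17) therefore prove Eq. (3), with

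$$
\Gamma(t)=\int_0^tdt'\left\langle\sum_{L>2}\left(b_*^{\rm left}+b_*^{\rm right}\right)\right\rangle_{t'}. \tag{21}
$$

The amplitude is positive for $t>0$, increases with time, and stays finite at jamming.

The same bounds control the global kinetics. A hole can receive at most $\lceil L\rceil-2$ further spheres. By Eq. (16) it is split at a rate of at least $c(\lceil L\rceil-2)$, and each deposition lowers the total capacity by at least one. The mean capacity per unit length starts from at most 1, so $\theta_\infty-\theta(t)\le e^{-ct}$. The approach to jamming is thus exponentially fast, as in the BM and in agreement with the simulations of Ref. [4].

We now turn to adsorption on a plane. Around an isolated sphere the motion takes place in vertical planes, and the separatrix is the symmetry axis. By Eq. (17), the particles that land with gap below $\epsilon$ are released in a disc of radius $b_*[\ln(1/\epsilon)]^{-\alpha}[1+o(1)]$. The coefficient of $t^2$ in $N(\epsilon,t)$ is therefore proportional to $[\ln(1/\epsilon)]^{-2\alpha}$ at small $\epsilon$, as the results of Ref. [7] would suggest.

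To prove Eq. (4), take three adsorbed spheres whose centres form a triangle with sides $|\mathbf x_1-\mathbf x_2|$ and $|\mathbf x_1-\mathbf x_3|$ in $[1.2,1.25]$. Let the angle at $\mathbf x_1$ lie between $\pi/2+\delta$ and $\pi/2+2\delta$, with $\delta\to0$. The point where all three gaps vanish, which we call the vertex, lies above the circumcentre at a height $z_v>0.4$. For an acute triangle it would be a trap, as in the BM [12]. Here the circumcentre lies outside the triangle, at a distance $\asymp\delta$ from the side 23, and the particle escapes very slowly. The three normals are uniformly independent while $z$ is bounded below, so Eqs. (6) and (7) give $\dot u_j=O(1)$ there.

Two spheres $i,j$ define a groove, the circle $\epsilon_i=\epsilon_j=0$. Let $\rho,\phi$ be polar coordinates about their line of centres, with $\phi$ measured from the vertical. Let $\mathbf e$ be the unit vector along increasing $\phi$, which is orthogonal to $\mathbf n_i$ and $\mathbf n_j$. Put

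$$
\sigma=u_i+u_j,\qquad\Delta=u_i-u_j,\qquad\bar\epsilon=\max(\epsilon_i,\epsilon_j),\qquad R'=R-A_i-A_j,
$$

and denote by $u_*$ the variable of the third sphere. We work where $\sigma$ is large and $|\Delta|\le\sigma/3$, so that $\bar\epsilon\le e^{-\sigma/3}$.

For $z$ bounded below, $\dot{\mathbf x}=\rho\dot\phi\,\mathbf e+O(\bar\epsilon)$. Equation (5) gives $S\mathbf e=\kappa\sigma\mathbf e+O(1+u_*)$ and $\mathbf e\cdot R'\mathbf e\ge\kappa\sigma-C$. The three components of the force balance are then

$$
(\mathbf e\cdot R'\mathbf e)\,\rho\dot\phi=\sin\phi+O(\bar\epsilon|R'|),\qquad\rho\dot\sigma=8\cos\phi+O(\mathcal E),\qquad\dot\Delta=O(\mathcal E), \tag{22}
$$

where $\mathcal E=|\dot u_*|+(1+u_*)|\dot\phi|+\sigma\bar\epsilon$. We put $V=16\ln(1/\delta)$ and follow a bundle of trajectories through four stages.

*(i) Arrival along the groove 12.* Orient $\phi$ towards sphere 3. Let $\phi_*$ be the angle at which the groove has a small fixed gap $\eta$ from that sphere. The bundle consists of the trajectories that cross $\phi=\phi_*$ with $V\le\sigma\le V+1$ and $|\Delta|\le1$. We follow them backwards to a large fixed value $\sigma_0$, chosen after $\eta$.

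Here $\mathbf e\cdot R'\mathbf e\asymp\sigma$ and $\mathcal E=O(|\dot\phi|+\sigma\bar\epsilon)$. By Eq. (22), in reversed time $\sigma$ decreases at a rate $\asymp1$, and $|\phi|$ decreases apart from an error $O(\bar\epsilon)$ in its rate. The trajectories cannot recross $\phi_*$, and $\int\mathcal E\,ds\le C$. Thus $\Delta$ stays bounded, and they remain near the groove until $\sigma=\sigma_0$. There, by Eq. (8), the steady density of falling particles in the coordinates $(u_1,u_2,\phi)$ is at least $c$.

Up to terms that are exponentially small in $\sigma$ together with their derivatives, the flow in these coordinates is

$$
\rho\dot\phi=\frac{\sin\phi}{\mathbf e\cdot R'\mathbf e},\qquad\dot u_k=8\,\mathbf d_k\cdot\left(\mathbf e_z+\frac{\sin\phi\;R'\mathbf e}{\mathbf e\cdot R'\mathbf e}\right),
$$

where $\mathbf d_1,\mathbf d_2,\mathbf e$ is the basis dual to $\mathbf n_1,\mathbf n_2,\mathbf e$. Since $\partial_{u_k}R'=O(1)$ and $\partial_\phi R'=O(\sigma)$, its divergence is $O(1/\sigma)$. By Liouville's theorem the density at $\phi_*$ is at least $cV^{-C}$, and there $\dot\phi\asymp1/V$. The bundle therefore comes from a release area of at least $cV^{-C}$, with a new value of $C$.

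*(ii) Stay at the vertex.* Set $s=0$ at $\phi_*$ and consider $s\le1/\delta$. In this stage the constants are independent of $\eta$. Now let $\mathbf d_k$ be the basis dual to $\mathbf n_1,\mathbf n_2,\mathbf n_3$. Equation (7) reads

$$
\dot u_k=8F_k+8\,\mathbf d_k\cdot S\dot{\mathbf x},\qquad\dot{\mathbf x}=-\sum_l\epsilon_l\dot u_l\,\mathbf d_l,\qquad F_k=\mathbf d_k\cdot\mathbf e_z=\frac{\beta_k}{z_v}+O\Big(\sum_l\epsilon_l\Big). \tag{23}
$$

The $\beta_k$ are the barycentric coordinates of the circumcentre, so $\beta_1=O(\delta)$ and $\beta_{2,3}=\frac12+O(\delta)$.

As long as $u_1,u_2\ge V/4$, we have $\epsilon_1,\epsilon_2\le\delta^4$ and $U\le2V+Cs\le C/\delta$. The equation for $k=3$ becomes

$$
(1+8\epsilon_3\,\mathbf d_3\cdot S\mathbf d_3)\,\dot u_3=8F_3+O(\delta^3).
$$

The bracket equals $8\epsilon_3\,\mathbf d_3\cdot R\,\mathbf d_3$, which is positive and at most $1+CU\epsilon_3$. Hence $\epsilon_3$ decreases, and $ds\le C\,du_3+CU|d\epsilon_3|$. With $I=\int U|d\epsilon_3|$, this inequality and an integration by parts give, respectively,

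$$
\int\epsilon_3\,ds\le C\eta(1+I),\qquad I\le C\eta V+C\int\epsilon_3\,ds .
$$

For small $\eta$, both integrals are therefore $O(\eta V)$. Integrating Eq. (23), we find

$$
u_k(s)=u_k(0)+8\beta_ks/z_v+O(\eta V). \tag{24}
$$

Since $u_{1,2}(0)=V/2+O(1)$, the condition $u_1,u_2\ge V/4$ persists up to $s=1/\delta$ if $\eta$ is small enough. At that time $u_1\asymp V$, and the particle is within $O(\delta^4)$ of the vertex. In the variables of the groove 23, with $\phi$ oriented away from sphere 1,

$$
\sigma\asymp1/\delta,\qquad\Delta=O(V),\qquad\phi\asymp\delta . \tag{25}
$$

*(iii) Escape along the groove 23.* We continue up to $\phi=\pi/4$. Suppose that, so far, $u_1\le CV$, $\phi\ge c\delta$, $\sigma\ge c/\delta$ and $|\Delta|\le\sigma/3$. Then $|R'|\le C\sigma+\delta^{-C}$, and the terms containing $\bar\epsilon$ in Eq. (22) are negligible. It follows that

$$
\dot\phi\ge\frac{c\,\phi}{\sigma+\delta^{-C}}\gg\bar\epsilon .
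$$

Since $\mathbf n_1\cdot\mathbf e\ge c$, the gap $\epsilon_1$ increases. Both $u_1$ and $\phi$ are thus monotone, and $\int\mathcal E\,ds=O(V)$. With $\rho_0$ the radius of the groove, Eq. (22) gives

$$
\Delta=O(V),\qquad\sigma=\tilde\sigma+O(V),\qquad\tilde\sigma\equiv\sigma(1/\delta)+\frac8{\rho_0}\int_{1/\delta}^s\cos\phi\,ds' .
$$

The suppositions therefore persist. Because $\sigma=O(s)$, the lower bound on $\dot\phi$ ensures that $\pi/4$ is reached. On the other hand, $\mathbf e\cdot R'\mathbf e\ge\kappa\sigma-C$ implies

$$
d\ln\sin\phi\le\frac{\alpha\,d\tilde\sigma}{\tilde\sigma-CV}.
$$

Starting from Eq. (25), we obtain $\sin\phi\le C\delta(\delta\tilde\sigma)^\alpha$. At $\phi=\pi/4$, consequently,

$$
\sigma\ge c\,\delta^{-1-1/\alpha}. \tag{26}
$$

*(iv) Landing.* For $\phi\ge\pi/4$ the tensor $A_1$ is bounded, and we absorb it in $S$. The horizontal projections $\mathbf n_{2\parallel}$ and $\mathbf n_{3\parallel}$ are uniformly independent. Write $d\mathbf x/dz=\mathbf g+\mathbf q$, with $\mathbf g=\mathbf e/(\mathbf e\cdot\mathbf e_z)$ and $\mathbf q$ horizontal. The horizontal force balance is $R_{\parallel\parallel}\mathbf q=-(S\mathbf g)_\parallel$, and Eq. (6) gives $R_{\parallel\parallel}\ge c(w+1/\bar\epsilon)$. Hence

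$$
|S\mathbf q|\le \frac{C(\sigma+w)^2}{w+1/\bar\epsilon}\le Cw .
$$

The horizontal part of Eq. (7) is then

$$
\mathbf n_{2\parallel}\frac{du_2}{dz}+\mathbf n_{3\parallel}\frac{du_3}{dz}=8\kappa\sigma\,\mathbf g_\parallel+O(w).
$$

Since $\mathbf g_\parallel$ is perpendicular to the side 23, we have $d\Delta/dz=O(w)$ and $d\sigma/dz=O(\sigma+w)$. Down to the wall, $\Delta$ changes by $O(1)$ and $\sigma$ by a bounded factor. By Eq. (26), every particle of the bundle lands with both gaps smaller than $\exp(-c\,\delta^{-1-1/\alpha})$. Its total drift is bounded independently of $\delta$.

It remains to estimate the probability of this history. Near a landing point whose gaps all exceed $0.1$, the slope $-R_{\parallel\parallel}^{-1}R_{\parallel z}$ and its horizontal derivatives are bounded. Together with Eq. (8), this bounds the deposition rate at such a point from below.

Consider the event that exactly four particles are released before time $t$ in a large fixed disc. Its probability is positive, and particles released outside cannot affect the centre of the disc. Given this event, the first three form one of our triangles, with $\mathbf x_1$ in a central unit square, with probability at least $c\delta$. The fourth belongs to the bundle with probability at least $cV^{-C}$. Therefore

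$$
N\left(\exp(-c\,\delta^{-1-1/\alpha}),\,t\right)\ge c(t)\,\delta\,[\ln(1/\delta)]^{-C},
$$

which is Eq. (4).

In summary, HI remove the contact delta function of the BM on a line and replace it by an integrable divergence. Its exponent is independent of the coverage, of the range of the interactions and of the wall friction. For freely rotating spheres, the density of pairs with gap below $\epsilon$ is asymptotic to $\Gamma(t)/\ln^2(1/\epsilon)$. Squaring a small numerical cutoff thus reduces the weight hidden below it only by a factor close to four. On a plane the corresponding exponent is 4 in the dilute limit and at most $2/3$ at any nonzero coverage. Without rotation the three values are $3/4$, $3/2$ and at most $3/7$. The limits of low coverage and small gap therefore do not commute on a plane, and the planar peak is more singular than the linear one.

We have not shown that the planar bound is sharp, and larger arrangements of spheres might lower the exponent further. All the results concern smooth, non-Brownian spheres with additive friction. In an experiment, diffusion, roughness or surface forces will round the divergence at some small gap, and they may well hide the three-sphere regime, which involves extremely small gaps. Within the hydrodynamic model itself, Eqs. (3) and (4) describe the part of the contact peak that the simulations replaced by ballistic rolling.

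---

[1] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

[2] J. Talbot and S. M. Ricci, Phys. Rev. Lett. **68**, 958 (1992); R. Jullien and P. Meakin, J. Phys. A **25**, L189 (1992).

[3] P. Wojtaszczyk, P. Schaaf, B. Senger, M. Zembala, and J.-C. Voegel, J. Chem. Phys. **99**, 7198 (1993).

[4] I. Pagonabarraga and J. M. Rubí, Phys. Rev. Lett. **73**, 114 (1994); arXiv:cond-mat/9407032.

[5] I. Pagonabarraga, P. Wojtaszczyk, J. M. Rubí, B. Senger, J.-C. Voegel, and P. Schaaf, J. Chem. Phys. **105**, 7815 (1996); arXiv:cond-mat/9607039.

[6] G. K. Batchelor and J. T. Green, J. Fluid Mech. **56**, 401 (1972).

[7] S. R. Risbud and G. Drazer, J. Fluid Mech. **714**, 213 (2013); arXiv:1404.1471.

[8] D. J. Jeffrey and Y. Onishi, J. Fluid Mech. **139**, 261 (1984); S. Kim and S. J. Karrila, *Microhydrodynamics* (Butterworth-Heinemann, Boston, 1991).

[9] H. Brenner, Chem. Eng. Sci. **16**, 242 (1961); A. J. Goldman, R. G. Cox, and H. Brenner, Chem. Eng. Sci. **22**, 637 (1967).

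[10] M. D. Penrose, Probab. Surveys **5**, 1 (2008); arXiv:math/0703072.

[11] B. Maury, ESAIM: Proc. **18**, 133 (2007).

[12] A. P. Thompson and E. D. Glandt, Phys. Rev. A **46**, 4639 (1992).
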